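\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\eps{\varepsilon}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\ni{\noindent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A threefold of canonical degree $252$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yeung showed that Beauville's bound $36$ for the degree of the canonical map of a surface is attained. For Gorenstein minimal threefolds the largest degree known so far is $96$, and the published upper bound is $360$. We construct a smooth threefold with ample canonical bundle whose canonical map has degree $252$, and we lower the upper bound to $270$. We also prove that $252$ is the exact maximum among threefolds fibred in surfaces of geometric genus $3$.
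\end{abstract}

\maketitle

\begin{center}
{\bf 1. Introduction}
\end{center}

\ms
\ni{\bf 1.1.} Let $X$ be a complex projective variety with at worst terminal singularities, and let $\Phi_X$ be the rational map defined by $|K_X|$. When $\Phi_X$ is generically finite onto its image, its degree $d(X)$ is called the canonical degree of $X$. Beauville [B] proved that $d(X)\leqslant 36$ for surfaces. The main theorem of Yeung [Y] states that an \'etale cover of a fake projective plane attains this bound; for the proof see the corrigendum to [Y] and the paper of Rito [Ri]. Lai and Yeung [LY] found further covers with the same property. They also took up the question in dimension three, where the product of such a surface with a hyperelliptic curve has canonical degree $72$.

Hacon [H] showed that the canonical degree of a threefold can be arbitrarily large, but that it is at most $576$ if the threefold is Gorenstein minimal. By this we mean that the singularities are terminal and $K_X$ is Cartier and nef. Du and Gao [DG] improved the bound to $360$. Their argument gives $320$ when it is combined with the Miyaoka--Yau inequality of [GKPT]. Cai [C] proved that $d(X)\leqslant 72$ for large $p_g(X)$, and Du and Hu [DH] recently showed that $p_g(X)>243$ suffices. The largest degree known to occur is $96$, due to Frapporti and Gleissner [FG]. So the three-dimensional form of the problem solved in [Y], which is raised in [DG] and [FG], has remained wide open.

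\bs
\ni{\bf Problem} {\it How large can the canonical degree of a Gorenstein minimal threefold be?}

\ms
We show that the answer lies between $252$ and $270$.

\begin{theo}
There is a smooth projective threefold $X$ with ample canonical bundle whose canonical map $\Phi_X:X\dashrightarrow P_{\bC}^3$ is generically finite of degree $252$. It has $p_g(X)=4$, $q(X)=2$ and $K_X^3=270$, and it is fibred over a curve of genus $2$ in surfaces of canonical degree $36$.
\end{theo}

This example is optimal among threefolds fibred in surfaces with $p_g=3$, whether minimal or not.

\begin{theo}
Let $Y$ be a smooth projective threefold with generically finite canonical map. Suppose that $Y$ is fibred over a curve $B$ with general fibre $F$ satisfying $p_g(F)=3$. Then $d(Y)\leqslant 252$. Equality requires $p_g(Y)=4$, $g(B)=2$ and $d(F)=36$.
\end{theo}

\begin{theo}
Let $X$ be a Gorenstein minimal threefold with generically finite canonical map. Then $d(X)\leqslant 270$. If $d(X)>252$, then $p_g(X)=4$ and one of the following holds.\\
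(a). $\chi(\omega_X)=4$ and $d(X)\leqslant K_X^3\leqslant 64\chi(\omega_X)=256$.\\
(b). The Albanese map fibres $X$ over a curve of genus $2$, the general fibre $F$ has $p_g(F)=4$, $q(F)=0$ and $43\leqslant K_F^2\leqslant 45$, and $K_X^3=6K_F^2$.
\end{theo}

We do not determine the exact maximum, since we cannot decide whether a degree above $252$ occurs in (a) or (b). In (a) the threefold, and in (b) its fibre, would have to be on or very near the boundary of the Miyaoka--Yau inequality.

\ms
\ni{\bf 1.2.} We outline the proofs. Like the examples of [FG], our threefold is a free quotient of a product. We take $X=(M\times C)/A_4$, where $M$ is one of the surfaces of canonical degree $36$ in [LY], and $C$ is an $A_4$-cover of a curve $B$ of genus $2$ with a single branch point. Only four canonical forms of $M\times C$ descend to $X$. They map the general fibre of $X\to B$ onto a plane in $P_{\bC}^3$ with degree $36$. For an explicit choice of $C$ we compute these planes and find that seven of them pass through a general point. This gives $252=7\cdot 36$. The facts about $M$ that we quote rest on computer calculations. Everything else is done by hand.

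The proof of Theorem 2 studies the direct image of the canonical sheaf, in the spirit of [X], [C] and [DH]. For Theorem 3 we follow the division into cases of [H], [CH] and [DG]. The case responsible for the bounds $360$ and $320$ is that of a fibration over a curve of genus $2$. We treat it with an upper bound for the relative canonical volume (Proposition 2), obtained by applying Bogomolov's inequality to the relative cotangent sheaf. The principle that semistability on a general fibre is enough for Bogomolov's inequality is well known; see [Mi] and [Mo].

\bs
\begin{center}
{\bf 2. Preliminaries}
\end{center}

\ms
\ni{\bf 2.1.} Let $X$ be a Gorenstein minimal threefold of general type. Its singularities are isolated and rational. Let $\mu:Y\to X$ be a resolution which is an isomorphism over the smooth locus. By [Re, Corollary 10.3],
\begin{equation}\label{rr}
\mu^*K_X\cdot c_2(Y)=24\chi(\omega_X),
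\end{equation}
where $\chi(\omega_X)=p_g(X)-h^2(\cO_X)+q(X)-1$. By [GKPT, Theorem 1.1], $3K_X^3\leqslant 8\mu^*K_X\cdot c_2(Y)$. Suppose that $\Phi_X$ is generically finite. Then $p_g(X)\geqslant 4$, and the image of $\Phi_X$ is a nondegenerate threefold, so its degree is at least $p_g(X)-3$. Since $K_X$ is nef, we obtain, as in [DH],
\begin{equation}\label{my}
(p_g(X)-3)\,d(X)\leqslant K_X^3\leqslant 64\chi(\omega_X).
\end{equation}

\ms
\ni{\bf 2.2.} A fibration is a surjective morphism with connected fibres onto a smooth projective curve. We use the following known results.

\ms
\ni(P1) If $f:Y\to B$ is a fibration of a smooth projective variety, the sheaves $R^if_*\omega_{Y/B}$ are locally free of non-negative degree ([F], [K]).

\ms
\ni(P2) If $f:X\to B$ is a fibration of a minimal threefold of general type, then $K_{X/B}=K_X-f^*K_B$ is nef ([O, Theorem 1.4]).

\ms
\ni(P3) If $F$ is a minimal surface of general type, then $\Omega_F^1$ is slope semistable with respect to $K_F$ ([E]).

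\ms
\ni(P4) Let $D_1,D_2$ be nef divisors on a smooth projective threefold such that the cycle $D_1\cdot D_2$ is not numerically trivial. If a torsion free sheaf $\cG$ of rank $2$ is slope semistable with respect to $D_1\cdot D_2$, then $(4c_2(\cG)-c_1(\cG)^2)\cdot D_2\geqslant 0$ ([L, Theorem 3.2]; see also [Mi]).

\ms
\ni(P5) If $Y$ is a smooth projective threefold whose Albanese image has dimension at least $2$, then $H^i(Y,\omega_Y\otimes\alpha)=0$ for $i\geqslant 2$ and general $\alpha\in\Pic^0(Y)$ ([GL]).

\begin{lemm}
Let $Y$ be a smooth projective threefold with generically finite canonical map. Let $f:Y\to B$ be a fibration with general fibre $F$, and put $b=g(B)$. Then\\
(a). the image of $H^0(Y,K_Y)\to H^0(F,K_F)$ defines a generically finite map on $F$, and in particular $p_g(F)\geqslant 3$;\\
(b). $p_g(Y)\geqslant p_g(F)(b-1)$;\\
(c). $h^2(\cO_Y)\geqslant q(F)(b-1)$.
\end{lemm}

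\ni{\bf Proof} Part (a) holds because $\Phi_Y$ is generically finite on a general fibre. By (P1) and Riemann--Roch on $B$,
$$h^0(B,R^if_*\omega_Y)\geqslant\chi(R^if_*\omega_Y)\geqslant h^i(F,\omega_F)(b-1).$$
For $i=0$ this is (b). Since $B$ is a curve, $H^1(Y,\omega_Y)$ surjects onto $H^0(B,R^1f_*\omega_Y)$. So the case $i=1$ and Serre duality give (c).
\qed

\bs
\begin{center}
{\bf 3. Description of the threefold}
\end{center}

\ms
\ni{\bf 3.1.} We write $G=A_4=V\rtimes\langle\sigma\rangle$, where $V\cong\bZ_2\times\bZ_2$ and $\sigma$ has order $3$. Let $Z$ be the fake projective plane used in [Y]. It was constructed in [PY] and has the label $(a=7,p=2,\emptyset,D_32_7)$ in [CS]. We need two facts about it.

\ms
\ni(Z1) $H_1(Z,\bZ)=\bZ_2^4$, and $Z$ has an automorphism $\beta$ of order $3$ such that $H_1(Z/\langle\beta\rangle,\bZ)=\bZ_2^2$ ([CS]; see the corrigendum to [Y]).

\ms
\ni(Z2) Each of the $35$ Galois \'etale covers of $Z$ of degree $4$ has $p_g=3$, $q=0$ and canonical degree $36$ ([LY, Theorem 1.4]).

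\begin{lemm}
There is a smooth surface $M$ with $K_M$ ample, $K_M^2=36$, $q(M)=0$ and $d(M)=36$, together with an action of $G$, such that $V$ acts freely and $H^0(M,K_M)$ is the direct sum of the three nontrivial characters of $V$.
\end{lemm}

\ni{\bf Proof} By transfer, $H^1(Z,\bZ_2)^{\beta}=H^1(Z/\langle\beta\rangle,\bZ_2)$. By (Z1) this is a subspace of dimension $2$ in $H^1(Z,\bZ_2)\cong\bZ_2^4$. Maschke's theorem gives a $\beta$-stable complement $U$, and $\beta$ permutes the three nonzero elements of $U$ cyclically.

Let $M\to Z$ be the \'etale cover defined by $U$, with group $V$ dual to $U$. As $U$ is stable, $\beta$ lifts to $M$. The lifts of the powers of $\beta$ form an extension of $\bZ_3$ by $V$ in which $\bZ_3$ acts nontrivially on $V$. This group is therefore $A_4$.

The bundle $K_M$ is ample, $K_M^2=4K_Z^2=36$, and (Z2) applies to $M$. Regard the elements $\tau\in U$ as $2$-torsion line bundles on $Z$. The eigenspaces of $V$ in $H^0(M,K_M)$ are the spaces $H^0(Z,K_Z+\tau)$. For $\tau\neq 0$ they are nonzero, because $\chi(K_Z+\tau)=1$ and $h^2(K_Z+\tau)=0$. Since $p_g(M)=3$, the lemma follows.
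\qed

\ms
\ni{\bf 3.2.} Let $B'$ be the smooth projective model of the curve
$$w^3=x^6+22x^3+125.$$
We put $t=x^3+9$, so that
\begin{equation}\label{eqs}
x^3=t-9,\qquad w^3=t^2+4t+8.
\end{equation}
The function $x$ makes $B'$ a triple cover of the line. It is totally ramified at the six points where $w=0$ and unramified elsewhere. Hence $g(B')=4$.

Let $R$ be the sum of the three points at infinity. At each of them $x$, $w$ and $t$ have poles of order $1$, $2$ and $3$. Let $P_1,P_2,P_3$ be the points with $x=0$, where $P_1=(0,5)$. Let $Q$ be the sum of the three points with $t=0$ and $w=2$. The form $\theta=dx/w^2$ has divisor $2R$.

Put $\eps=e^{2\pi i/3}$, and let $\sigma$ act on $B'$ by $(x,w)\mapsto(\eps x,\eps w)$. It fixes the function $t$. It permutes the $P_i$ cyclically. It also permutes the points at infinity cyclically, since it multiplies $w/x^2$ by $\eps^{-1}$. So $\sigma$ acts freely, and $B=B'/\langle\sigma\rangle$ has genus $2$.

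Consider the function $\ell=t+6-3w$. By \eqref{eqs},
\begin{equation}\label{norm}
\ell\cdot\sigma^*\ell\cdot(\sigma^2)^*\ell=(t+6)^3-27(t^2+4t+8)=t^2x^3.
\end{equation}
Among the points with $x=0$, the function $\ell$ vanishes only at $P_1$. Among those with $t=0$, it vanishes only at the points of $Q$. The other two factors in \eqref{norm} do not vanish at these four points. Therefore
\begin{equation}\label{divl}
\dv\ell=3P_1+2Q-3R.
\end{equation}
Put $g_1=x\ell$, $g_2=\sigma^*g_1$ and $g_3=\sigma^*g_2$. Then
\begin{equation}\label{divg}
\dv g_1=4P_1+P_2+P_3+2Q-4R,\qquad g_1g_2g_3=(tx^3)^2.
\end{equation}

\ms
\ni{\bf 3.3.} Let $C$ be the smooth projective curve whose function field is obtained from $\bC(B')$ by adjoining $z_1,z_2,z_3$ with
$$z_i^2=g_i,\qquad z_1z_2z_3=tx^3.$$
By \eqref{divg}, each $g_i$ has odd order at exactly two points, both among $P_1,P_2,P_3$. In particular no $g_i$ is a square. So $\pi:C\to B'$ is a connected Galois cover with group $V$, and $V$ acts on $z_1,z_2,z_3$ by its three nontrivial characters. The ramification index is $2$ over $P_1,P_2,P_3$ and $1$ elsewhere. Hence
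$$\deg K_C=4\cdot 6+3\cdot 2=30.$$
We lift $\sigma$ to $C$ by $\sigma^*z_1=z_2$, $\sigma^*z_2=z_3$, $\sigma^*z_3=z_1$. This defines an action of $G$ on $C$ with $C/G=B$. Since $G/V$ acts freely on $B'$, the stabilizer of every point of $C$ lies in $V$.

As $V$ acts freely on $M$, the diagonal action of $G$ on $M\times C$ is free. We define
$$X=(M\times C)/G.$$
This is a smooth projective threefold. The second projection induces a fibration $f:X\to B$ with general fibre $M$. The quotient map is \'etale of degree $12$, so $K_X$ is ample and
$$K_X^3=\frac{3\cdot 36\cdot 30}{12}=270.$$
Since $q(M)=0$, we have $q(X)=g(B)=2$.

\bs
\begin{center}
{\bf 4. The canonical sections}
\end{center}

\ms
\ni{\bf 4.1.} Let $W_i\subset H^0(C,K_C)$ be the subspace on which $V$ acts by the character of $z_i$.

\begin{lemm}
The space $W_1$ has the basis $\varphi_j\theta/z_1$, $1\leqslant j\leqslant 4$, where
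$$\varphi_1=\ell,\qquad \varphi_2=x\ell,\qquad \varphi_3=(w-2)(w-5),\qquad \varphi_4=x^2(w-2).$$
\end{lemm}

\ni{\bf Proof} A rational $1$-form on $C$ with the character of $z_1$ can be written as $\varphi\theta/z_1$ with $\varphi\in\bC(B')$. The ramification divisor of $\pi$ is $\frac12\pi^*(P_1+P_2+P_3)$, and $\dv z_1=\frac12\pi^*\dv g_1$. So by \eqref{divg},
$$\dv(\varphi\theta/z_1)=\pi^*\big(\dv\varphi+4R-Q-\tfrac32P_1\big).$$
Hence the form is holomorphic if and only if $\varphi\in H^0(B',\cO(N))$, where $N=4R-Q-2P_1$. Since $\deg N=7>2g(B')-2$, this space has dimension $4$.

Each $\varphi_j$ is a polynomial in $x$ and $w$ with poles of order at most $4$ along $R$. Each vanishes along $Q$, and to order at least $2$ at $P_1$. For $\varphi_1$ and $\varphi_2$ this follows from \eqref{divl}, for $\varphi_3$ from $w^3-125=x^3(x^3+22)$, and for $\varphi_4$ it is clear. The $\varphi_j$ are linearly independent as polynomials and have degree at most $2$ in $w$. So they are linearly independent on $B'$.
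\qed

\ms
\ni{\bf 4.2.} Choose $0\neq s_1\in H^0(M,K_M)$ with the same $V$-character as $z_1$. Put $s_2=\sigma^*s_1$ and $s_3=\sigma^*s_2$. Then $s_i$ has the character of $z_i$, and by Lemma 2 the $s_i$ form a basis of $H^0(M,K_M)$.

\begin{lemm}
We have $p_g(X)=4$. A basis of $H^0(X,K_X)$ is given by the $G$-invariant forms
$$\Omega_j=\sum_{k=0}^2(\sigma^k)^*\big(s_1\wedge\varphi_j\theta/z_1\big),\qquad 1\leqslant j\leqslant 4.$$
\end{lemm}

\ni{\bf Proof} We have $H^0(X,K_X)=(H^0(M,K_M)\otimes H^0(C,K_C))^G$. The nontrivial characters of $V$ have order $2$, so the $V$-invariant part of the tensor product is $\bigoplus_{i=1}^3 s_i\otimes W_i$. The element $\sigma$ permutes these three summands cyclically. So the map $\sum_k(\sigma^k)^*$ identifies $s_1\otimes W_1$ with the $G$-invariant part. Now apply Lemma 3.
\qed

\bs
\begin{center}
{\bf 5. Degree of the canonical map}
\end{center}

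\ms
\ni{\bf 5.1.} Write $\varphi=(\varphi_1,\dots,\varphi_4)$. We first find the plane in $P_{\bC}^3$ spanned by the values of $\varphi$ on a $\sigma$-orbit. Define
\begin{equation}\label{a}
a=(a_1,a_2,a_3,a_4)=\Big(t^2-11t-32,\ \ (3t-2)\frac wx,\ \ 7t+12,\ \ -xw^2\Big).
\end{equation}
The $a_j$ are $\sigma$-invariant, so they define a morphism $a$ from $B$ to the dual space of $P_{\bC}^3$. For $y\in B$ let $\Pi_y$ be the plane $\sum_j a_j(y)\xi_j=0$.

\begin{lemm}
(a). Let $u\in B'$ be a general point, with image $y\in B$. The vectors $\varphi(u)$, $\varphi(\sigma u)$, $\varphi(\sigma^2u)$ are linearly independent and span $\Pi_y$.\\
(b). The line bundle $a^*\cO(1)$ on $B$ has degree $7$.
\end{lemm}

\ni{\bf Proof} Sorting the monomials of the $\varphi_j$ by their degree in $x,w$ modulo $3$ gives $\varphi(\sigma^ku)=v_0+\eps^kv_1+\eps^{2k}v_2$, where
$$\begin{pmatrix}v_0\\ v_1\\ v_2\end{pmatrix}=
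\begin{pmatrix}
t+6&0&10&x^2w\\
-3w&x(t+6)&-7w&0\\
0&-3xw&w^2&-2x^2
\end{pmatrix}.$$
So the three vectors in (a) have the same span as $v_0,v_1,v_2$. The minor formed by the first three columns is
$$xw^2\big((t+6)(t-15)+90\big)=x^4w^2t,$$
which is not identically zero. Using \eqref{eqs} we find
\begin{eqnarray*}
a\cdot v_0&=&(t+6)(t^2-11t-32)+10(7t+12)-(t-9)(t^2+4t+8)=0,\\
a\cdot v_1&=&w\big(-3(t^2-11t-32)+(3t-2)(t+6)-7(7t+12)\big)=0,\\
a\cdot v_2&=&w^2\big(-3(3t-2)+(7t+12)+2(t-9)\big)=0.
\end{eqnarray*}
This proves (a).

For (b) we work on $B'$. Along $R$ the functions $a_1,a_2,a_3,a_4$ have poles of order $6,4,3,5$. The only other poles are the simple poles of $a_2$ at $P_1,P_2,P_3$. There is no common zero of the $a_j$: at a zero of $a_3$ we have $t=-12/7$, so $x\neq0$ and $w\neq0$ by \eqref{eqs}, and hence $a_4\neq0$. Thus the pull-back of $a^*\cO(1)$ to $B'$ is $\cO(6R+P_1+P_2+P_3)$, which has degree $21$. Since $B'\to B$ has degree $3$, we obtain (b).
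\qed

\ms
\ni{\bf 5.2.} We can now compute $d(X)$.

\begin{prop}
The map $\Phi_X:X\dashrightarrow P_{\bC}^3$ is generically finite of degree $252$.
\end{prop}

\ni{\bf Proof} Let $c\in C$ be a general point, with images $u\in B'$ and $y\in B$. The quotient map identifies $M\times\{c\}$ with the fibre $f^{-1}(y)$. Near $c$ write $(\sigma^k)^*(\theta/z_1)=\lambda_k\,dx$. Since $c$ is general, $\lambda_k(c)\neq0$ for $k=0,1,2$. By Lemma 4, the restriction of $\Phi_X$ to the fibre is
$$m\longmapsto\Big[\sum_{k=0}^2\lambda_k(c)\,s_{k+1}(m)\,\varphi(\sigma^ku)\Big].$$
By Lemma 5(a), this is the canonical map $\Phi_M=[s_1,s_2,s_3]$ followed by a linear isomorphism $P_{\bC}^2\to\Pi_y$.

Let $I=\{(y,\xi)\in B\times P_{\bC}^3:\xi\in\Pi_y\}$, which is a $P_{\bC}^2$-bundle over $B$. We have just shown that $(f,\Phi_X)$ is a dominant rational map $X\dashrightarrow I$ of degree $d(M)=36$. The fibre of the projection $I\to P_{\bC}^3$ over a general point $\xi$ is a general member of the base point free linear system on $B$ defined by $a$. By Lemma 5(b) and Bertini's theorem, it consists of $7$ distinct points. Therefore $d(X)=36\cdot7=252$.
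\qed

\bs
\begin{center}
{\bf 6. The relative canonical volume}
\end{center}

\ms
\ni{\bf 6.1.} From now on $X$ and $B$ no longer denote the particular varieties of \S3. For a fibration $f:X\to B$ of a threefold, with general fibre $F$ and $b=g(B)$, put
$$\chi_f=\chi(\omega_X)-(b-1)\chi(\cO_F).$$
Lower bounds for $K_{X/B}^3$ in terms of $\chi_f$ are studied in [O] and [Ba]. We need a bound in the opposite direction.

\begin{prop}
Let $f:X\to B$ be a fibration of a Gorenstein minimal threefold of general type. Then
$$0\leqslant K_{X/B}^3=K_X^3-6(b-1)K_F^2\leqslant 96\,\chi_f.$$
\end{prop}

\ni{\bf Proof} The general fibre $F$ avoids the singular points of $X$ and is a minimal surface of general type. The equality in the middle follows from $K_{X/B}\equiv K_X-(2b-2)F$. The first inequality follows from (P2).

Let $\mu:Y\to X$ be as in {\bf 2.1}, and put $h=f\circ\mu$. We also write $F$ for the general fibre of $h$. The divisor $H=\mu^*K_{X/B}$ is nef, and $H|_F=K_F$. Write $K_Y=\mu^*K_X+E$. The components of $E$ are contracted to points, so the cycle $H\cdot E$ is numerically trivial.

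The saturation of $h^*\omega_B$ in $\Omega_Y^1$ is a line bundle $\cO_Y(h^*K_B+\Delta)$, where $\Delta$ is an effective divisor supported in fibres of $h$. We obtain an exact sequence
\begin{equation}\label{seq}
0\to\cO_Y(h^*K_B+\Delta)\to\Omega_Y^1\to\cG\to0.
\end{equation}
Here $\cG$ is torsion free of rank $2$, with $c_1(\cG)=H+E-\Delta$ and $\cG|_F=\Omega_F^1$. We have $F\cdot\Delta\equiv0$. Moreover
\begin{equation}\label{sign}
\Delta\cdot H^2\geqslant0,\qquad \Delta^2\cdot H\leqslant0.
\end{equation}
The first inequality holds because $H$ is nef. For the second, Zariski's lemma on a general member of a very ample system $|A|$ gives $\Delta^2\cdot A\leqslant0$, and $H$ is a limit of ample rational classes.

By \eqref{rr},
$$c_2(Y)\cdot H=24\chi(\omega_X)-(2b-2)c_2(F).$$
By \eqref{seq},
\begin{eqnarray*}
c_2(Y)\cdot H&=&c_2(\cG)\cdot H+(h^*K_B+\Delta)\cdot(H-\Delta)\cdot H\\
&=&c_2(\cG)\cdot H+(2b-2)K_F^2+\Delta\cdot H^2-\Delta^2\cdot H.
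\end{eqnarray*}
Comparing the two expressions and using Noether's formula $K_F^2+c_2(F)=12\chi(\cO_F)$, we get
\begin{equation}\label{c2}
c_2(\cG)\cdot H=24\chi_f-\Delta\cdot H^2+\Delta^2\cdot H.
\end{equation}

The divisors $F$ and $H$ are nef, and $F\cdot H^2=K_F^2>0$. A subsheaf $\cG_0\subset\cG$ of rank $1$ restricts on a general fibre to a subsheaf of $\Omega_F^1$ of rank $1$. So (P3) gives
$$c_1(\cG_0)\cdot F\cdot H\leqslant\tfrac12K_F^2=\tfrac12c_1(\cG)\cdot F\cdot H.$$
Thus $\cG$ is semistable with respect to $F\cdot H$. By (P4),
$$4c_2(\cG)\cdot H\geqslant c_1(\cG)^2\cdot H=H^3-2\Delta\cdot H^2+\Delta^2\cdot H.$$
Together with \eqref{c2} and \eqref{sign}, this yields
$$96\chi_f\geqslant H^3+2\Delta\cdot H^2-3\Delta^2\cdot H\geqslant H^3=K_{X/B}^3.$$
\qed

\bs
\begin{center}
{\bf 7. Conclusion of the proofs}
\end{center}

\ms
\ni{\bf 7.1. Proof of Theorem 1}

The threefold of {\bf 3.3} is smooth, has ample canonical bundle, and is fibred as stated. Its invariants were computed in {\bf 3.3} and Lemma 4. Its canonical degree is $252$ by Proposition 1.
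\qed

\ms
\ni{\bf 7.2. Proof of Theorem 2}

Let $f:Y\to B$ be the fibration, and put $p=p_g(Y)\geqslant4$ and $b=g(B)$. The bundle $\cE=f_*\omega_Y$ has rank $3$. By Lemma 1(a), the restriction $H^0(Y,K_Y)\to H^0(F,K_F)$ is surjective and $\Phi_F$ is generically finite. Hence $d(F)\leqslant36$ by [B], and the subsheaf $\cE'\subset\cE$ generated by global sections also has rank $3$.

The canonical map factors as
$$Y\dashrightarrow P(\cE')\longrightarrow P_{\bC}^{p-1}.$$
The first map has degree $d(F)$. The second is defined by the tautological bundle, whose self-intersection number is $\deg\cE'\leqslant\deg\cE$. Its image has degree at least $p-3$. By Riemann--Roch, $\deg\cE=\chi(\cE)+3(b-1)\leqslant p+3(b-1)$. Therefore
$$d(Y)\leqslant d(F)\cdot\frac{p+3(b-1)}{p-3}.$$
By Lemma 1(b), $3(b-1)\leqslant p$. If $p\geqslant5$, we get $d(Y)\leqslant36\cdot 2p/(p-3)\leqslant180$. If $p=4$, then $b\leqslant2$ and $d(Y)\leqslant(3b+1)d(F)\leqslant252$. Equality forces $b=2$ and $d(F)=36$.
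\qed

\ms
\ni{\bf 7.3. Proof of Theorem 3}

Put $p=p_g(X)$, $q=q(X)$ and $d=d(X)$, and let $Y$ be a resolution as in {\bf 2.1}. We assume that $d>252$ and show that $p=4$ and that (a) or (b) holds. In both cases $d\leqslant K_X^3\leqslant 270$, so this proves the theorem.

\ms
\ni{\it Case I: $q\leqslant1$, or the Albanese image has dimension at least $2$.}

We claim that $\chi(\omega_X)\leqslant p$. If $q\leqslant1$, this follows from the formula for $\chi(\omega_X)$ in {\bf 2.1}. Otherwise (P5) and semicontinuity give, for general $\alpha\in\Pic^0(Y)$,
$$\chi(\omega_X)=\chi(\omega_Y\otimes\alpha)\leqslant h^0(Y,\omega_Y\otimes\alpha)\leqslant p.$$
If $p\geqslant5$, then \eqref{my} gives $d\leqslant64p/(p-3)\leqslant160$. So $p=4$. If $\chi(\omega_X)\leqslant3$, then \eqref{my} gives $d\leqslant192$. So $\chi(\omega_X)=4$, and (a) holds.

\ms
\ni{\it Case II: $q\geqslant2$ and the Albanese image is a curve.}

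Since $X$ has rational singularities, the Albanese map is a morphism on $X$. It is a fibration $f:X\to B$ with $g(B)=q$. Let $F$ be the general fibre. By Lemma 1 applied to $Y$,
\begin{equation}\label{pg}
3(q-1)\leqslant p_g(F)(q-1)\leqslant p.
\end{equation}
Hence $\chi(\omega_X)\leqslant p+q-1\leqslant p+\lfloor p/3\rfloor$. By \eqref{my}, we get $d\leqslant192$ if $p=5$, and
$$d\leqslant\frac{256}{3}\cdot\frac{p}{p-3}<171$$
if $p\geqslant6$. So $p=4$. Now \eqref{pg} gives $q=2$ and $p_g(F)\in\{3,4\}$. Theorem 2 excludes $p_g(F)=3$, so $p_g(F)=4$.

It follows that $\chi(\omega_X)=5-h^2(\cO_X)$ and $\chi(\cO_F)=5-q(F)$. By Lemma 1(c),
$$\chi_f=q(F)-h^2(\cO_X)\leqslant0.$$
Proposition 2 therefore forces $K_{X/B}^3=0$, that is, $K_X^3=6K_F^2$. The Bogomolov--Miyaoka--Yau inequality for $F$ now gives
$$252<d\leqslant K_X^3=6K_F^2\leqslant54\chi(\cO_F)=270-54\,q(F).$$
Hence $q(F)=0$ and $43\leqslant K_F^2\leqslant45$, and (b) holds.
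\qed

\bs
\ni{\bf References}

\ms
\ni [Ba] Barja, M. A., Lower bounds of the slope of fibred threefolds, Internat. J. Math. 11 (2000), 461--491.

\ms
\ni [B] Beauville, A., L'application canonique pour les surfaces de type g\'en\'eral, Invent. Math. 55 (1979), 121--140.

\ms
\ni [C] Cai, J.-X., Degree of the canonical map of a Gorenstein 3-fold of general type, Proc. Amer. Math. Soc. 136 (2008), 1565--1574.

\ms
\ni [CS] Cartwright, D., Steger, T., Enumeration of the $50$ fake projective planes, C. R. Acad. Sci. Paris, Ser. I 348 (2010), 11--13, and the accompanying online register of groups.

\ms
\ni [CH] Chen, M., Hacon, C. D., On the geography of Gorenstein minimal 3-folds of general type, Asian J. Math. 10 (2006), 757--763.

\ms
\ni [DH] Du, J., Hu, Y., On the canonical degree of a Gorenstein minimal threefold of general type, arXiv:2606.31170.

\ms
\ni [DG] Du, R., Gao, Y., On the canonical degrees of Gorenstein threefolds of general type, Geom. Dedicata 185 (2016), 123--130.

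\ms
\ni [E] Enoki, I., Stability and negativity for tangent sheaves of minimal K\"ahler spaces, in: Geometry and analysis on manifolds, Lecture Notes in Math. 1339, Springer, 1988, 118--126.

\ms
\ni [FG] Frapporti, D., Gleissner, C., A family of threefolds of general type with canonical map of high degree, Taiwanese J. Math. 24 (2020), 1107--1115.

\ms
\ni [F] Fujita, T., On K\"ahler fiber spaces over curves, J. Math. Soc. Japan 30 (1978), 779--794.

\ms
\ni [GKPT] Greb, D., Kebekus, S., Peternell, T., Taji, B., The Miyaoka--Yau inequality and uniformisation of canonical models, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 1487--1535.

\ms
\ni [GL] Green, M., Lazarsfeld, R., Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville, Invent. Math. 90 (1987), 389--407.

\ms
\ni [H] Hacon, C. D., On the degree of the canonical maps of 3-folds, Proc. Japan Acad. Ser. A 80 (2004), 166--167.

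\ms
\ni [K] Koll\'ar, J., Higher direct images of dualizing sheaves I, II, Ann. of Math. 123 (1986), 11--42; 124 (1986), 171--202.

\ms
\ni [LY] Lai, C.-J., Yeung, S.-K., Examples of surfaces with canonical map of maximal degree, Taiwanese J. Math. 25 (2021), 699--716.

\ms
\ni [L] Langer, A., Semistable sheaves in positive characteristic, Ann. of Math. 159 (2004), 251--276.

\ms
\ni [Mi] Miyaoka, Y., The Chern classes and Kodaira dimension of a minimal variety, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 449--476.

\ms
\ni [Mo] Moriwaki, A., Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves, J. Amer. Math. Soc. 11 (1998), 569--600.

\ms
\ni [O] Ohno, K., Some inequalities for minimal fibrations of surfaces of general type over curves, J. Math. Soc. Japan 44 (1992), 643--666.

\ms
\ni [PY] Prasad, G., Yeung, S.-K., Fake projective planes, Invent. Math. 168 (2007), 321--370; Addendum, 182 (2010), 213--227.

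\ms
\ni [Re] Reid, M., Young person's guide to canonical singularities, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\ms
\ni [Ri] Rito, C., Surfaces with canonical map of maximum degree, J. Algebraic Geom. 31 (2022), 127--135.

\ms
\ni [X] Xiao, G., Algebraic surfaces with high canonical degree, Math. Ann. 274 (1986), 473--483.

\ms
\ni [Y] Yeung, S.-K., A surface of maximal canonical degree, Math. Ann. 368 (2017), 1171--1189; with corrigendum in arXiv:1510.06622.

\end{document}
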